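\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}

\begin{document}

\begin{center}
{\bf\LARGE Hyperbolic contact structures on $\C^{2n+1}$\\[2mm]
from a cubic automorphism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
We give a short, self-contained proof of Forstneri\v c's theorem that $\C^{2n+1}$ carries a Kobayashi hyperbolic holomorphic contact structure for every $n\ge1$. The example is the standard contact structure on the attracting basin of one explicit cubic automorphism. A brief additional argument shows that it is complete hyperbolic, which answers a question of Forstneri\v c.

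\vspace*{0.2cm}
\noindent{\bf Keywords}\ \ holomorphic contact form, directed Kobayashi metric, attracting basin.

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\ \ 53D10; 32H50, 32M17, 32Q45}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

A holomorphic $1$-form $\alpha$ on a complex manifold $M$ of dimension $2n+1\ge3$ is a \emph{contact form} if $\alpha\wedge(d\alpha)^n$ has no zeros. Its kernel $\xi\subset TM$ is then a \emph{contact structure}. A holomorphic curve or a piecewise smooth path in $M$ is \emph{horizontal} if it is tangent to $\xi$; such curves are also called \emph{Legendrian}. The basic example is the form
\[
	\alpha_0=dz+\sum_{j=1}^n x_j\,dy_j
\]
on $\C^{2n+1}$. Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} asked whether $\C^3$ has a contact form that is not globally equivalent to $\alpha_0$. The answer was given in \cite{F}.

\begin{theorem}[Forstneri\v c]\label{th:entire}
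For each $n\ge1$, the space $\C^{2n+1}$ has a holomorphic contact form $\alpha$ with no nonconstant horizontal holomorphic map $\C\to\C^{2n+1}$. Consequently $\ker\alpha$ is not contactomorphic to $\ker\alpha_0$.
\end{theorem}

The second assertion follows from the first, since the $x_1$-axis is horizontal for $\alpha_0$.

The theorem has a stronger, metric version. Let $\D\subset\C$ be the open unit disk. The \emph{directed Kobayashi length} of a vector $v\in\xi_p$ (see \cite{Dem}) is
\[
	|v|_\xi=\inf\bigl\{1/|\lambda| :\ f\colon\D\to M\ \text{is a horizontal disk},\ f(0)=p,\ f'(0)=\lambda v\bigr\}.
\]
Let $d_\xi(p,q)$ be the infimum of $\int_0^1|\gamma'(t)|_\xi\,dt$ over all horizontal paths $\gamma\colon[0,1]\to M$ from $p$ to $q$. One calls $(M,\xi)$ \emph{hyperbolic} if $d_\xi(p,q)>0$ whenever $p\ne q$, and \emph{complete hyperbolic} if in addition the metric $d_\xi$ is complete.

\begin{theorem}[Forstneri\v c]\label{th:hyp}
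For each $n\ge1$, the space $\C^{2n+1}$ has a holomorphic contact form whose kernel is hyperbolic.
\end{theorem}

The purpose of this note is to give a simpler proof of these two theorems. Write points of $\C^{2n+1}$ as $p=(w,z)$, where $w=(w_1,\dots,w_{2n})=(x_1,y_1,\dots,x_n,y_n)$, and let $\|\cdot\|$ denote the maximum norm. Put
\begin{equation}\label{eq:D}
	h(p)=\max\{8,|z|\},\qquad D=\bigl\{p\in\C^{2n+1}:\|w\|^3<h(p)\bigr\}.
\end{equation}
Thus $D$ is a slowly widening tube around the $z$-axis, and $\|p\|\le h(p)$ on $D$. Consider also the map
\begin{equation}\label{eq:F}
	F(w,z)=\Bigl(w_1^3+\frac{w_2}2,\ \dots,\ w_{2n-1}^3+\frac{w_{2n}}2,\ w_{2n}^3+\frac z2,\ \frac{w_1}2\Bigr).
\end{equation}
For $n=1$ this is $F(x,y,z)=(x^3+y/2,\ y^3+z/2,\ x/2)$. It is a polynomial automorphism of $\C^{2n+1}$: from $F(p)$ one recovers $w_1,w_2,\dots,w_{2n},z$ in this order. We write $F^k$ for its iterates.

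\begin{proposition}\label{prop:tube}
Every domain contained in $D$ is hyperbolic for $\ker\alpha_0$, and every $\alpha_0$-horizontal holomorphic map $\C\to D$ is constant.
\end{proposition}

\begin{proposition}\label{prop:basin}
The basin $\Omega=\{p\in\C^{2n+1}: \lim_{k\to\infty}F^k(p)=0\}$ is contained in $D$, and there is a biholomorphism $\Phi\colon\C^{2n+1}\to\Omega$.
\end{proposition}

Theorems \ref{th:entire} and \ref{th:hyp} follow with $\alpha=\Phi^*\alpha_0$, because $\Phi$ identifies the horizontal curves and paths of $(\C^{2n+1},\alpha)$ with those of $(\Omega,\alpha_0)$. The two propositions are proved in Sections \ref{sec:tube} and \ref{sec:basin}, using only the Cauchy estimates, a geometric series and the inverse function theorem.

The plan of pulling back $\alpha_0$ from a Fatou--Bieberbach domain is taken from \cite{F}, as is the idea of bounding $z$ by Cauchy estimates and the equation $dz=-\sum x_j\,dy_j$. In \cite{F} the domain must avoid an infinite union of cylinders. Hyperbolicity is proved by an induction over the cylinders, and the domain is built by the push-out method, following Globevnik \cite{G}, from an infinite sequence of transcendental shears, each defined by an induction of its own. Coelho and Pia \cite{CP} and Seo \cite{S} carried this construction over to other distributions. Our observation is that the contact equation is only quadratic in $w$, so a single cubic inequality suffices for hyperbolicity. A domain satisfying that inequality is obtained by iterating one polynomial map, and all the inductive choices disappear. We do not need, and do not reprove, the general theorem on avoiding cylinders \cite[Theorem 3.1]{F}.

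The tools themselves are classical. Maximizing a quantity weighted by the distance to the boundary is familiar from proofs of Bloch's theorem and from Brody's lemma \cite{B}. Thin attracting basins go back to Fatou and Bieberbach; see \cite{DE,RR}. The map $F$ and its invariant region $\C^{2n+1}\setminus D$ are modelled on H\'enon and shift-like maps and their filtrations \cite{FM,BP}. The construction of $\Phi$ is the standard linearization argument \cite[Section 9]{RR}, which we include in full.

Since the example is explicit, one can also settle the question, raised in \cite[Section 1]{F}, of whether $\C^{2n+1}$ has a complete hyperbolic contact structure. Complete examples on other manifolds appear in \cite{S,BMU}; we know of no earlier one on $\C^{2n+1}$.

\begin{theorem}\label{th:complete}
The contact structure $\ker\Phi^*\alpha_0$ on $\C^{2n+1}$ is complete hyperbolic.
\end{theorem}

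This supplement is proved in Section \ref{sec:complete}, which plays no part in the proof of Theorems \ref{th:entire} and \ref{th:hyp}. The question in \cite{F} about hyperbolic contact forms with polynomial coefficients is not addressed here.

\section{Horizontal disks in the tube $D$}\label{sec:tube}

From now on, horizontal means horizontal for $\alpha_0$. Set $C=16(n+1)^3$.

\begin{lemma}\label{lem:disk}
Every horizontal disk $f=(w,z)\colon\D\to D$ satisfies
\[
	h(f(\zeta))\le \tfrac12\,C\,h(f(0))\qquad\text{for } |\zeta|\le \tfrac12.
\]
\end{lemma}

\begin{proof}
By considering $f(r\zeta)$ and letting $r\uparrow1$, we reduce to the case where $f$ is a horizontal map into $D$ on a neighborhood of $\overline\D$. Write $t=1-|\zeta|$ and put
\[
	a=h(f(0))^{1/3},\qquad A=\max_{|\zeta|\le1}\ t\,h(f(\zeta))^{1/3}.
\]
Then $2\le a\le A$, and $\|w(\zeta)\|\le A/t$ by \eqref{eq:D}. On the disk with center $\zeta\in\D$ and radius $t/2$ we thus have $\|w\|\le 2A/t$, so Cauchy's estimate gives $\|w'(\zeta)\|\le 4A/t^2$. Since $z'=-\sum_j x_jy_j'$, we get $|z'(\zeta)|\le 4nA^2/t^3$. Integration along the radius yields $|z(\zeta)|\le|z(0)|+2nA^2/t^2$, and hence
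\[
	h(f(\zeta))\le a^3+2nA^2/t^2 .
\]
Multiply by $t^3$, use $t\le1$, and take the supremum over $\zeta$. The result is
\[
	A^3\le a^3+2nA^2\le(a+2n)A^2 .
\]
Therefore $A\le a+2n\le(n+1)a$. For $t\ge\frac12$ this gives $h(f(\zeta))\le 8A^3\le8(n+1)^3a^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
As $\|p\|\le h(p)$ on $D$, the lemma and Cauchy's estimate give
\begin{equation}\label{eq:deriv}
	\|f'(0)\|\le C\,h(f(0))
\end{equation}
for every horizontal disk $f$ in $D$. If $g\colon\C\to D$ is horizontal, apply this to $f(\zeta)=g(\zeta_0+R\zeta)$ and let $R\to\infty$. We obtain $g'(\zeta_0)=0$ for every $\zeta_0$, so $g$ is constant.

Now let $\xi$ be the restriction of $\ker\alpha_0$ to a domain in $D$. By \eqref{eq:deriv}, $\|v\|\le Ch(p)|v|_\xi$ for $v\in\xi_p$. Given $p\ne q$, put $\delta=\min\{1,\|p-q\|\}$. Any horizontal path from $p$ to $q$ has an initial arc of $\|\cdot\|$-length $\delta$, and $h\le h(p)+1$ on this arc. Hence $d_\xi(p,q)\ge\delta/\bigl(C(h(p)+1)\bigr)>0$.
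\end{proof}

\section{A Fatou--Bieberbach domain inside $D$}\label{sec:basin}

\begin{proof}[Proof of Proposition \ref{prop:basin}]
Write $F=L+Q$, where
\[
	L(p)=\tfrac12(w_2,\dots,w_{2n},z,w_1),\qquad Q(p)=(w_1^3,\dots,w_{2n}^3,0).
\]
Then $\|L(p)\|=\frac12\|p\|$ and $\|Q(p)\|=\|w\|^3$.

\smallskip
\emph{The basin lies in $D$.} Let $p=(w,z)\notin D$ and $F(p)=(\tilde w,\tilde z)$. Then $\|w\|\ge2$ and $\|p\|\le\|w\|^3$, so
\[
	\|\tilde w\|\ge\|w\|^3-\tfrac12\|p\|\ge\tfrac12\|w\|^3\ge\|w\|\ge\max\{2,|\tilde z|\}.
\]
Thus $F(p)\notin D$. The orbit of $p$ therefore never enters $D$, which is a neighborhood of $0$, and so $p\notin\Omega$.

\smallskip
\emph{The basin is biholomorphic to $\C^{2n+1}$.} On $B=\{\|p\|<\frac12\}$ we have $\|F(p)\|\le\frac34\|p\|$. Hence $\Omega$ is the increasing union of the domains $F^{-j}(B)$, $j\ge0$. Put $\Psi_k=L^{-k}\circ F^k$. For $p\in B$,
\[
	\|\Psi_{k+1}(p)-\Psi_k(p)\|=2^{k+1}\|Q(F^k(p))\|\le 2\Bigl(\frac{27}{32}\Bigr)^{k}\|p\|^3 .
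\]
So $\Psi_k$ converges uniformly on $B$ to a map $\Psi(p)=p+O(\|p\|^3)$. Since $\Psi_{k+j}=L^{-j}\circ\Psi_k\circ F^j$, the convergence is uniform on each $F^{-j}(B)$, and the holomorphic limit $\Psi\colon\Omega\to\C^{2n+1}$ satisfies
\begin{equation}\label{eq:conj}
	\Psi\circ F^j=L^j\circ\Psi\qquad(j\ge0).
\end{equation}
By the inverse function theorem, $\Psi$ maps a neighborhood $U\subset B$ of $0$ bijectively onto a neighborhood of $0$. If $\Psi(p)=\Psi(q)$, choose $j$ with $F^j(p),F^j(q)\in U$. Then \eqref{eq:conj} gives $F^j(p)=F^j(q)$, so $p=q$. Given $u\in\C^{2n+1}$, choose $j$ so large that $L^j(u)=\Psi(q)$ for some $q\in U$. Then \eqref{eq:conj} gives $u=\Psi(F^{-j}(q))$. Thus $\Psi$ is a holomorphic bijection, and we take $\Phi=\Psi^{-1}$.
\end{proof}

This finishes the proof of Theorems \ref{th:entire} and \ref{th:hyp}.

\section{Completeness of the example}\label{sec:complete}

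\begin{proof}[Proof of Theorem \ref{th:complete}]
We work in $\Omega$, with $\xi=\ker\alpha_0|_\Omega$. The point is that \eqref{eq:deriv} holds uniformly for all the iterates of $F$.

For $p\in\Omega$ we have $h(F(p))=\max\{8,|w_1|/2\}\le h(p)$. As $F(\Omega)=\Omega\subset D$, it follows that $\|F^k(p)\|\le h(F^k(p))\le h(p)$ for all $k\ge0$. If $f$ is a horizontal disk in $\Omega$, Lemma \ref{lem:disk} therefore bounds $\|F^k\circ f\|$ by $\frac12Ch(f(0))$ on $\{|\zeta|\le\frac12\}$. By Cauchy's estimate,
\begin{equation}\label{eq:uniform}
	\|dF^k_p(v)\|\le C\,h(p)\,|v|_\xi\qquad(p\in\Omega,\ v\in\xi_p,\ k\ge0).
\end{equation}
Let $\gamma$ be a horizontal path in $\Omega$ from $p$ to $q$, of directed Kobayashi length $\ell$. The function $h$ is $1$-Lipschitz, so the case $k=0$ gives $|(\log h\circ\gamma)'|\le C|\gamma'|_\xi$ almost everywhere. Hence $h\le e^{C\ell}h(p)$ along $\gamma$. Integrating \eqref{eq:uniform} and letting $\ell$ decrease to $d=d_\xi(p,q)$, we find
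\begin{equation}\label{eq:orbits}
	h(q)\le e^{Cd}h(p),\qquad \sup_{k\ge0}\|F^k(p)-F^k(q)\|\le C\,d\,e^{Cd}h(p).
\end{equation}

Let $(p_j)$ be a $d_\xi$-Cauchy sequence in $\Omega$. By \eqref{eq:orbits}, the numbers $h(p_j)$ are bounded, and the sequences $(F^k(p_j))_j$ are Cauchy in $\C^{2n+1}$, uniformly in $k$. So $p_j$ converges to a point $p\in\C^{2n+1}$, and $F^k(p_j)\to F^k(p)$ uniformly in $k$. Each orbit $(F^k(p_j))_k$ tends to $0$, hence so does the orbit of $p$. Thus $p\in\Omega$.

It remains to check that $d_\xi(p,q)\to0$ as $q\to p$. This is a general local fact (compare \cite[Section 2]{BMU}), and we recall the argument. For $v\in\xi_q$, the curve
\[
	\zeta\mapsto q+\zeta v-\tfrac12\zeta^2\Bigl(\sum_{j=1}^n dx_j(v)\,dy_j(v)\Bigr)(0,\dots,0,1)
\]
is horizontal. If $q$ is near $p$ and $\|v\|=1$, it maps a disk of fixed radius into $\Omega$. Hence $|v|_\xi\le\mathrm{const}\cdot\|v\|$ near $p$, and it suffices to join $p$ to $q$ by a horizontal path of small Euclidean length. Starting at $p$, lift horizontally the segment from $w(p)$ to $w(q)$. The endpoint differs from $q$ only in the $z$-coordinate, by $O(\|p-q\|)$. Then lift the loop along which $(x_1,y_1)$ is displaced successively by $(s,0)$, $(0,s)$, $(-s,0)$, $(0,-s)$, where $s\in\C$. This changes $z$ by $-s^2$, so a suitable $s$ brings us to $q$. The whole path has Euclidean length $O(\|p-q\|^{1/2})$, as required.
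\end{proof}

\end{document}
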